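\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\title[A short proof of parabolic Liouville theorems]
{A short proof of Liouville theorems for parabolic systems with gradient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liouville theorems are a basic source of universal estimates for superlinear
parabolic problems. Let $F=\nabla G$ be homogeneous of a Sobolev subcritical
degree $p>1$. Quittner proved that the system $U_t-\Delta U=F(U)$ has no
nontrivial entire solution, in a class defined by sign or zero number
conditions, if it has no nontrivial stationary solution in that class.
We give a short proof of this theorem. A power of the energy density is bounded
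pointwise by the convolution of $|U_t|^2$ with an integrable kernel, and one
integration of this bound closes the local energy inequality. The proof needs no
similarity variables, coverings, level set estimates or iteration, and no
reduction to bounded solutions. It also gives the corresponding results for
radial solutions and for the halfspace.
\end{abstract}

\maketitle

\section{Introduction}

Universal bounds, blow-up rates and decay rates for superlinear parabolic
problems can be derived by rescaling, once the limiting problem is known to have
no nontrivial solution defined for all times; see \cite{PQS}. Such parabolic
Liouville theorems have been harder to obtain than the elliptic ones. For
positive solutions of $u_t-\Delta u=u^p$, the stationary case was settled in the
whole subcritical range by Gidas and Spruck \cite{GS}, whereas the parabolic
version of their method, due to Bidaut-V\'eron \cite{BV}, requires
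$(n-1)^2p<n(n+2)$.

We consider the system
\begin{equation}\label{eq}
 U_t-\Delta U=F(U)\quad\hbox{in }\ \R^n\times\R,
\end{equation}
where $U=(u_1,\dots,u_N)$ and $F=\nabla G$ is $p$-homogeneous. The gradient
structure suggests using the energy to pass from the elliptic theorem to the
parabolic one. However, an entire solution need not have finite energy. If the
energy identity is localized, then the error terms involve the energy density,
for which no bound is known in advance.

Quittner overcame this difficulty for positive solutions, under positivity
assumptions on the nonlinearity, first for $(n-2)p<n$ in \cite{QMA} and then for
all subcritical $p$ in \cite{QDMJ}. In \cite{Q} he removed the positivity
assumptions and admitted sign-changing solutions. The proof in \cite{Q} reduces
the problem to bounded solutions and uses the weighted energy of Giga and Kohn
\cite{GK} in similarity variables. A polynomial bound for this energy is improved
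by a bootstrap, each step of which involves coverings, the selection of a good
time, and measure estimates for a family of level sets.

The closest work to ours is that of Guo, Ouyang and Xie \cite{GOX}, who found a
simpler scheme while treating the equation $(\partial_t-\Delta)^su=u^p$, $0<s<1$.
For bounded solutions they bound the local dissipation from below by compactness.
They then estimate the measures of superlevel sets by a covering argument,
integrate over the levels, and combine the result with a local energy inequality
in an iteration. A further doubling argument removes the boundedness assumption.
A different approach, for nonnegative solutions of H\'enon type equations and of
certain systems, is due to Guo, Wang and Yuan \cite{GWY}. They prove an estimate
of the form \eqref{decay} below by means of Pohozaev identities, resolvent
estimates and an iteration on nested cylinders.

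Our proof shares two ingredients with \cite{GOX}: the lower bound for the
dissipation, and the use of the ordinary local energy inequality in place of the
Giga--Kohn energy. The difference lies in how they are combined. Write the energy
density as $|\nabla U|^2+|U|^{p+1}=M^b$, where $b=2(p+1)/(p-1)$. Apart from
cutoff functions, the energy inequality reads $\int|U_t|^2\le C\int M^b$. We
observe that the lower bound, applied at a point $X=(x,t)$ with a radius
proportional to $1/M(X)$, gives
\begin{equation}\label{idea}
 M(X)^{b+1}\le C+C\int_{\|X-Y\|<1}\frac{|U_t(Y)|^2}{\|X-Y\|^{n+1}}\,dY,
\end{equation}
where $\|X-Y\|$ is the parabolic distance. Space-time has parabolic dimension
$n+2$, so the kernel is integrable. Hence $\int M^{b+1}\le C+C\int M^b$, and this
is already a universal bound. Inequality \eqref{idea} replaces the covering, the
level sets and the integration over levels. Being pointwise, it can also be
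multiplied by a power of a cutoff function, chosen so that the same compactly
supported function appears on both sides of the final inequality. This removes
both the iteration and the separate treatment of bounded solutions.

The lower bound for the dissipation (Lemma~\ref{lem}) is a variant of
\cite[Lemma~6]{QDMJ}, \cite[Lemma~9]{Q} and the bound in \cite{GOX}, and we prove
it in full. Its proof combines the passage to a stationary limit from \cite{GK}
with a standard form of the doubling argument, cf.~\cite{PQS1}. The use of high
powers of a cutoff function together with Young's inequality is familiar from the
test function method \cite{MP}. The only results that our proofs take from the
literature are the linear $L^q$ and Schauder estimates.

The same argument covers the Dirichlet problem in a halfspace and radial
solutions, so we recover all three main results of \cite{Q}.

\section{Main results}\label{main}

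Set $p_S:=(n+2)/(n-2)$ for $n\ge3$ and $p_S:=\infty$ for $n\le2$. Our standing
assumptions are
\begin{equation}\label{ass}
\left.\begin{aligned}
 &1<p<p_S,\qquad F=\nabla G,\qquad G(0)=0,\\
 &G\in C^{1+\alpha}_{loc}(\R^N,\R)\ \hbox{ for some }\alpha>0,\\
 &F(\lambda U)=\lambda^pF(U)\ \hbox{ for }\lambda>0,\ U\in\R^N.
\end{aligned}\ \right\}
\end{equation}
All solutions are classical. A \emph{solution in $\K$} is a solution with
$U(\cdot,t)\in\K$ for every $t\in\R$, and a solution is \emph{trivial} if it
vanishes identically.

We recall the classes used in \cite{Q}. For a possibly empty set
$I\subset\{1,\dots,N\}$ let
$$\K_I:=\{U\in C^2: u_i\ge0\hbox{ for }i\in I\}.$$
The zero number $z(v)$ of a continuous function $v$ on an interval is the number
of its sign changes, that is, the supremum of those $j\ge0$ for which there are
points $x_0<\dots<x_j$ with $v(x_{i-1})v(x_i)<0$ for $1\le i\le j$. The zero
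number of a radial function is that of its profile on $[0,\infty)$. Given
finitely many numbers $\alpha_{ij}\in\R$ and $C_j\ge0$, we set, for functions of
one variable or for radial functions,
$$\K_z:=\Bigl\{U\in\K_I: z\Bigl(\sum_{i=1}^N\alpha_{ij}u_i\Bigr)\le C_j
 \hbox{ for all }j\Bigr\}.$$

Call a set $\K\subset C^2(\R^n,\R^N)$ \emph{admissible} if it is closed under
convergence in $C^2_{loc}$ and invariant under the maps
$V\mapsto\lambda^{2/(p-1)}V(x_0+\lambda\,\cdot)$, where $\lambda>0$ and
$x_0\in\R^n$. The class $\K_I$ is admissible, and so is $\K_z$ if $n=1$. Indeed,
these maps preserve signs and zero numbers. Moreover, a bound $z(v)\le C$ passes
to pointwise limits, because its failure is witnessed by finitely many strict
inequalities. Thus the following statement contains \cite[Theorem~1]{Q}.

\begin{theorem}\label{thm}
Assume \eqref{ass} and let $\K$ be admissible; for instance, $\K=\K_I$, or $n=1$
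and $\K=\K_z$. If every stationary solution of \eqref{eq} in $\K$ is trivial,
then every solution of \eqref{eq} in $\K$ is trivial.
\end{theorem}

Another choice of the admissible class gives \cite[Corollary~2]{Q}.

\begin{corollary}\label{cor}
Assume \eqref{ass} and $n>1$. Suppose that all radial stationary solutions of
\eqref{eq} in $\K_z$ are trivial, and that so are all stationary solutions in
$\K_z$ of the same system in one space dimension. Then every radial solution of
\eqref{eq} in $\K_z$ is trivial.
\end{corollary}

Finally, let $\R^n_+:=\{x\in\R^n:x_1>0\}$ and consider the problem
\begin{equation}\label{half}
 U_t-\Delta U=F(U)\ \hbox{ in }\R^n_+\times\R,\qquad
 U=0\ \hbox{ on }\partial\R^n_+\times\R.
\end{equation}
Here the conditions defining $\K_I$ and $\K_z$ are imposed on $\R^n_+$. The next
result is \cite[Theorem~3]{Q}.

\begin{theorem}\label{thmhalf}
Assume \eqref{ass}, and let $\K=\K_I$, or $n=1$ and $\K=\K_z$. If all stationary
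solutions of \eqref{eq} and of \eqref{half} in $\K$ are trivial, then every
solution of \eqref{half} in $\K$ is trivial.
\end{theorem}

For $N=1$, $F(u)=|u|^{p-1}u$ and $I=\{1\}$, the hypothesis of Theorem~\ref{thm}
is the theorem of Gidas and Spruck \cite{GS}, and the conclusion is the optimal
Liouville theorem of \cite{QDMJ}. Applications to universal estimates can be
found in \cite{PQS} and \cite[Section~3]{Q}.

\section{Proof of Theorem~\ref{thm}}\label{proof}

For $X=(x,t)\in\R^{n+1}$ put $\|X\|:=|x|+|t|^{1/2}$; this function satisfies the
triangle inequality. Let $Q_r(X):=\{Y:\|Y-X\|<r\}$ and $Q_r:=Q_r(0)$, so that
$|Q_r|=r^{n+2}|Q_1|$. Integrals are taken in space and time, over $\R^{n+1}$ if no
domain is shown. Set
$$ b:=\frac{2(p+1)}{p-1},\qquad M=M_U:=\bigl(|\nabla U|^2+|U|^{p+1}\bigr)^{1/b}.$$
The condition $p<p_S$ means exactly that $b>n$.

If $U$ is a solution in $\K$, $X_0=(x_0,t_0)$ and $\lambda>0$, then
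\begin{equation}\label{resc}
 V(x,t):=\lambda^{2/(p-1)}U(x_0+\lambda x,t_0+\lambda^2t)
\end{equation}
is also a solution in $\K$, and
\begin{equation}\label{scal}
\begin{aligned}
 M_V(x,t)&=\lambda M_U(x_0+\lambda x,t_0+\lambda^2t),\\
 \int_{Q_r}|V_t|^2&=\lambda^{b-n}\int_{Q_{\lambda r}(X_0)}|U_t|^2.
\end{aligned}
\end{equation}

We use the following standard fact: \emph{a locally uniformly bounded sequence
$V_k$ of solutions of \eqref{eq} has a subsequence converging in $C^{2,1}_{loc}$
to a solution.} Indeed, the interior $L^q$ estimates for the heat equation bound
$V_k$, and hence $F(V_k)$, in local H\"older norms. The Schauder estimates then
bound $V_k$ in $C^{2+\theta,1+\theta/2}_{loc}$ for some $\theta>0$; see
\cite[Chapters IV and VII]{L}.

\medskip
{\bf Step 1: A lower bound for the dissipation.}

\begin{lemma}\label{lem}
There is $A>0$ such that, for every solution $U$ in $\K$, every $X$ and every
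$r>0$,
$$ rM(X)\ge A\quad\hbox{implies}\quad\int_{Q_r(X)}|U_t|^2\ge r^{n-b}.$$
\end{lemma}

\begin{proof}
By \eqref{scal} it suffices to consider $X=0$ and $r=1$. If no $A$ works, then
there are solutions $U_k$ in $\K$ with $M_{U_k}(0)\ge k$ and
$\int_{Q_1}|\partial_tU_k|^2<1$. Let $X_k$ be a maximum point of
$(1-\|X\|)M_{U_k}(X)$ in $\overline{Q_1}$, and set
$$ d_k:=\tfrac12(1-\|X_k\|),\qquad \lambda_k:=1/M_{U_k}(X_k).$$
The maximum equals $2d_k/\lambda_k$ and is at least $k$; in particular,
$\lambda_k\le1/k$. In $Q_{d_k}(X_k)$ we have $1-\|X\|>d_k$. Hence this set lies
in $Q_1$, and $M_{U_k}\le2/\lambda_k$ on it. The rescaling \eqref{resc} of $U_k$
with center $X_k$ and factor $\lambda_k$ is therefore a solution $V_k$ in $\K$ with
$$ M_{V_k}(0)=1,\qquad M_{V_k}\le2\ \hbox{ in }Q_{k/2},\qquad
 \int_{Q_{k/2}}|\partial_tV_k|^2\le\lambda_k^{b-n}\to0.$$
A subsequence converges in $C^{2,1}_{loc}$ to a solution $V$ in $\K$ with
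$M_V(0)=1$ and $V_t\equiv0$. This contradicts the hypothesis of the theorem.
\end{proof}

Fix $\psi\in C^1_c(\R^{n+1})$ such that $0\le\psi\le1$, $\psi=1$ in $Q_1$,
$|\nabla\psi|\le1$ and $|\psi_t|\le1$. Then
$|\psi(X)-\psi(Y)|\le\|X-Y\|$ whenever $\|X-Y\|\le1$. Let $U$ be any solution in
$\K$ and set
$$ f:=\psi^2M,\qquad g:=\psi^{2b+2}|U_t|^2.$$
These functions are bounded and have compact support, so the integrals of $g$
and of the powers of $f$ are finite. The constants $C$ below do not depend on $U$.

\medskip
{\bf Step 2: The pointwise estimate.}
We claim that, for all $X$,
\begin{equation}\label{point}
 f(X)^{b+1}\le(2A)^{b+1}+(4A)^{b+1}\int_{Q_1(X)}\frac{g(Y)}{\|X-Y\|^{n+1}}\,dY.
\end{equation}
We may assume $f(X)>2A$. Then $r:=A/M(X)\le\psi(X)/2<1$, so that
$\psi(X)\le2\psi(Y)$ for $Y\in Q_r(X)$. By Lemma~\ref{lem},
$$ f(X)^{b+1}=\frac{A^{b+1}\psi(X)^{2b+2}}{r^{n+1}}\,r^{n-b}
 \le\frac{(4A)^{b+1}}{r^{n+1}}\int_{Q_r(X)}g.$$
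Since $\|X-Y\|<r$ for $Y\in Q_r(X)$, this proves \eqref{point}.

The kernel in \eqref{point} is integrable: since $|Q_r|=r^{n+2}|Q_1|$, we have
$\int_{Q_1}\|X\|^{-n-1}\,dX=(n+2)|Q_1|$. Integrating \eqref{point} over the
support of $\psi$ and using Fubini's theorem, we obtain
\begin{equation}\label{fg}
 \int f^{b+1}\le C+C\int g.
\end{equation}

\medskip
{\bf Step 3: The energy estimate.}
Let $\varphi:=\psi^{2b+2}$. Multiplying \eqref{eq} by $\varphi U_t$ and
integrating by parts gives
\begin{equation}\label{energy}
 \int g=\int\Bigl(\frac12|\nabla U|^2-G(U)\Bigr)\varphi_t
 -\sum_{i=1}^n\int(U_t\cdot U_{x_i})\,\varphi_{x_i}.
\end{equation}
(To integrate by parts in $\int\varphi\,U_t\cdot\Delta U$, first mollify $U$ in
$t$. The resulting identity contains only $U_t$, $\nabla U$ and $\Delta U$, so it
passes to the limit.) We have $|G(U)|\le C|U|^{p+1}$ by \eqref{ass}, and
$|\varphi_t|+|\nabla\varphi|\le C\psi^{2b+1}$. Since $f^b=\psi^{2b}M^b$, it
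follows that
$$ \int g\le C\int f^b+C\int g^{1/2}f^{b/2}\le\frac12\int g+C\int f^b,$$
and therefore
\begin{equation}\label{gf}
 \int g\le C\int f^b.
\end{equation}

\medskip
{\bf Step 4: Conclusion.}
By \eqref{fg}, \eqref{gf} and Young's inequality on the support of $\psi$,
$$ \int f^{b+1}\le C+C\int f^b\le C+\frac12\int f^{b+1}.$$
Thus $\int f^{b+1}\le C$, hence $\int f^b\le C$, and \eqref{gf} yields
$\int_{Q_1}|U_t|^2\le C$. This holds for every solution in $\K$ with the same
constant. Applying it to \eqref{resc} with $X_0=0$ and $\lambda=R$, we get
\begin{equation}\label{decay}
 \int_{Q_R}|U_t|^2\le CR^{n-b}\qquad\hbox{for all }R>0.
\end{equation}
Since $b>n$, letting $R\to\infty$ gives $U_t\equiv0$. So $U$ is a stationary
solution in $\K$, and hence it is trivial. \qed

\section{Proof of Theorem~\ref{thmhalf}}

The $L^q$ and Schauder estimates hold up to a flat boundary on which the solution
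vanishes. Hence solutions of \eqref{half} are $C^{2,1}$ up to the boundary, and
the compactness statement of Section~\ref{proof} holds up to the boundary as well.

We apply the argument of Section~\ref{proof} to all solutions of the Dirichlet
problem in the halfspaces $H_a:=\{x_1>a\}$, $a\in\R$, which satisfy the
conditions defining $\K$. This family is invariant under \eqref{resc}. For a
solution in $H_a$, all points are taken in $\overline{H_a}\times\R$, and the sets
$Q_r(X)$ and all domains of integration are intersected with
$\overline{H_a}\times\R$. Only two places need attention.

In Step 1, the function $V_k$ is defined in $H_{a_k}\times\R$ for some $a_k\le0$.
After passing to a subsequence, either $a_k\to-\infty$ or $a_k\to a\in(-\infty,0]$.
In the first case we obtain, as before, a nontrivial stationary solution of
\eqref{eq}. In the second case let $e_1:=(1,0,\dots,0)$. A subsequence of
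$V_k(x+a_ke_1,t)$ converges in $C^{2,1}_{loc}(\overline{\R^n_+}\times\R)$ to a
stationary solution $V$ of \eqref{half} with $M_V(-ae_1,0)=1$. The sign and zero
number conditions pass to the limit in both cases, so both contradict the
hypothesis.

In Step 3, the integration by parts produces a boundary term containing the factor
$U_t$. This factor vanishes on the boundary, also after mollification in $t$, so
\eqref{energy} remains true.

Steps 2 and 4 are unchanged. They show that every solution of \eqref{half} in
$\K$ is stationary, and hence trivial. \qed

\section{Proof of Corollary~\ref{cor}}

Let $\K$ consist of the functions of the following two types:
\begin{itemize}
\item[(i)] $W(x-a)$, where $a\in\R^n$ and $W\in\K_z$ is radial;
\item[(ii)] $w(x\cdot\omega)$, where $|\omega|=1$ and $w\in\K_z$ is a function
of one variable.
\end{itemize}
By assumption, all stationary solutions in $\K$ are trivial. The class $\K$ is
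invariant under translations and scaling. By Theorem~\ref{thm}, it remains to
check that $\K$ is closed.

Let $V_k\in\K$ converge to $V$ in $C^2_{loc}$. We pass to subsequences freely, and
recall that the conditions defining $\K_z$ pass to pointwise limits. If the $V_k$
are of type (ii) with $\omega_k\to\omega$, or of type (i) with $a_k\to a$, then
$V$ is of the same type. In the remaining case the $V_k$ are of type (i),
$|a_k|\to\infty$ and $\omega_k:=-a_k/|a_k|\to\omega$. Then
$$ V_k(x)=V_k\bigl((|x-a_k|-|a_k|)\,\omega_k\bigr)
 \qquad\hbox{and}\qquad |x-a_k|-|a_k|\to x\cdot\omega.$$
Hence $V(x)=w(x\cdot\omega)$, where $w(s):=V(s\omega)$. The function $w$ is the
pointwise limit of the shifted radial profiles $s\mapsto V_k(s\omega_k)$,
$s\ge-|a_k|$. Therefore $w\in\K_z$, and $V$ is of type (ii). \qed

\end{document}
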